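# A converse to the Pullback Theorem, and the learning power of Polish group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazhenov, Fokina and San Mauro characterized the learnable families of structures by pulling back infinitary sentences along a continuous reduction. We prove that this is the only obstruction to a continuous reduction from any finite family, any learnable family, and more generally any *principal* countable family. The target may be any Polish group action, and the sentences may have any countable rank. The converse can fail when one structure is added to a learnable family. For arbitrary countable families, we determine the learning power of the countable power of every Friedman–Stanley jump, and we settle the open question whether $Z_0$ and $E_3$ have the same learning power. Finally, no Borel equivalence relation is above all closed equivalence relations under continuous reducibility.

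## 1. Introduction

A *family of structures* is a countable, possibly finite, family $K=(A_i)_{i\in I}$ of pairwise non-isomorphic relational structures with domain $\omega$. Let $\mathrm{LD}(K)\subseteq 2^\omega$ be the space of all their copies. Given an equivalence relation $E$, the family is *$E$-learnable* if isomorphism on $\mathrm{LD}(K)$ is continuously reducible to $E$ [3, 4]. Throughout, $\Sigma_\alpha$ and $\Pi_\alpha$ refer to infinitary formulas, and levels $\alpha$ are nonzero countable ordinals.

### What was known

Bazhenov, Fokina and San Mauro [2] proved that $K$ is learnable from informant if and only if each $A_i$ satisfies a $\Sigma_2$ sentence that fails in the other members. We call such families simply *learnable*. Their tool was the Pullback Theorem of Knight, Miller and Vanden Boom [8]: reductions pull $\Sigma_\alpha$ sentences back to $\Sigma_\alpha$ sentences.

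Bazhenov, Cipriani and San Mauro [3] showed that learnability is the same as $E_0$-learnability. This began a programme of finding syntactic characterizations of $E$-learnability for other $E$.

- The relations $E_1$, $E_2$ and $E_3=E_0^\omega$ were treated in [3].
- Further criteria were treated in [4], which records as open whether the density-zero relation $Z_0$ learns the same families as $E_3$.
- Cipriani, Marcone and San Mauro [5] proved that each finite Friedman–Stanley jump of equality learns exactly the families with pairwise distinct $\Sigma_n$-theories, for a suitable $n$.

The Pullback Theorem supplies necessary conditions uniformly, but sufficiency has required a separate construction for each benchmark. The classical general sufficiency result is the theorem of Ash and Knight [1] on *pairs* of target structures.

### New results

A *family of orbits* is a countable family $(O_i)_{i\in I}$ of distinct orbits of a continuous Polish group action on a Polish space $Y$. Families of structures are the case of the logic action of $S_\infty$.

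Call $T\subseteq I$ *$\alpha$-definable* if $T=\{i:O_i\subseteq S\}$ for some invariant $\mathbf\Sigma^0_\alpha$ set $S\subseteq Y$. For structures, this means $T=\{i:A_i\models\varphi\}$ for some $\Sigma_\alpha$ sentence $\varphi$.

Write $i\preceq_\alpha j$ if every $\alpha$-definable set containing $i$ contains $j$, and $i\equiv_\alpha j$ if this holds in both directions. For structures, $\preceq_\alpha$ is inclusion of $\Sigma_\alpha$-theories, the reverse of the usual back-and-forth relation. An *$\alpha$-cone* is a set $\{j:i\preceq_\alpha j\}$.

A family is **principal** if every $\alpha$-cone is $\alpha$-definable for every $\alpha\ge2$. Every finite family is principal, since its cones are finite intersections of definable sets. Every learnable family is principal, since all its subsets are 2-definable.

**Theorem A (converse to the Pullback Theorem).** *Let $K=(A_i)_{i\in I}$ be a family of structures and $O=(O_i)_{i\in I}$ a family of orbits. Suppose at least one of them is principal. The following are equivalent.*

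1. *Some continuous map on $\mathrm{LD}(K)$ sends every copy of $A_i$ into $O_i$, for every $i$.*
2. *For every $\alpha$, every set that is $\alpha$-definable in $O$ is $\alpha$-definable in $K$.*

When the $O_i$ are $E_0$-classes, this is the characterization of [2, 3]. Proposition 4 below, which implies Theorem A, also contains the boldface Ash–Knight theorem.

For $i\ne j$, let $r_{ij}$ be the least $\alpha$ with $i\not\preceq_\alpha j$.

**Corollary B.**

1. *Two principal families of structures with the same definable sets at every level are $E$-learnable for exactly the same equivalence relations $E$. No assumption on $E$ is needed.*
2. *For finite $I$, the map in Theorem A exists if and only if $r^K_{ij}\le r^O_{ij}$ for all $i\neq j$. In particular, it exists as soon as it exists for each two-element subfamily.*

Thus one finite matrix of ordinals determines the learnability of a finite family with respect to every benchmark.

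The next theorem concerns all countable families. Let $E$ be the orbit relation of a continuous Polish group action, restricted to an invariant set with at least two orbits. Let $\rho(E)$ be the least $\alpha$ such that no two distinct $E$-classes are $\equiv_\alpha$-equivalent, or $\omega_1$ if there is no such $\alpha$. The $\Sigma_{\omega_1}$-theory means the full $L_{\omega_1\omega}$-theory.

Call $K$ *$\Delta_\alpha$-separated* if any two indices are separated by a set $T$ such that $T$ and $I\setminus T$ are both $\alpha$-definable.

The *Friedman–Stanley jump* $\mathcal C^+$ of a class $\mathcal C$ consists of the countable disjoint unions of members of $\mathcal C$ in which each type that occurs does so infinitely often. The components are marked by a new equivalence relation.

**Theorem C.** *Let $K$ be any family of structures and let $\rho=\rho(E)$.*

1. *Suppose $\rho$ is a limit ordinal, or two distinct $E$-classes are $\preceq_\rho$-comparable. Then $K$ is $E^\omega$-learnable if and only if its members have pairwise distinct $\Sigma_\rho$-theories.*
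2. *Otherwise, every $\Delta_\rho$-separated family is $E^\omega$-learnable, and every $E^\omega$-learnable family is a $\preceq_\rho$-antichain.*
3. *Case 1 holds whenever $E$ is isomorphism on a jump $\mathcal C^+$.*
4. *$K$ is $Z_0$-learnable if and only if it is $E_3$-learnable.*

Theorem A needs some hypothesis on the families.

**Theorem D.** *There are families $K,K'$ with the same definable sets at every level such that $K$ is not continuously reducible to isomorphism on $K'$. Each becomes learnable when one structure is deleted.*

Rossegger, Slaman and Steifer [12] extended learning to relations with uncountably many classes and asked for a universal learnable, equivalently $F_\sigma$, equivalence relation. It was recently shown that there is none [15], and that the $F_\sigma$ relations have no Borel upper bound under Borel reducibility [16]. Universal $\mathbf\Pi^0_1$ and $\mathbf\Pi^0_2$ relations do exist for Borel reducibility. For continuous reducibility, even these disappear.

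**Theorem E.** *For every Borel equivalence relation $U$ on a Polish space, there is a closed equivalence relation on Baire space, with all classes of size two, that is not continuously reducible to $U$.*

Our results are boldface, like the learners of [2]: the reductions are computable from some oracle, and we give no bound on it. The use of games to obtain reductions goes back to Wadge and to Louveau and Saint Raymond [9]; see [7] for the related Wadge theory of finite partitions. The main new ingredient is the fixed point lemma of Section 3.

## 2. Preliminaries

Write $\mathcal N=\omega^\omega$, and $[\sigma]$ for the cylinder of a finite string $\sigma$. We use these standard facts; see [6].

- Borel games on a countable set are determined (Martin [10]).
- Every nonempty Polish space is a continuous open image of $\mathcal N$.
- A Polish topology stays Polish when countably many closed sets are declared open. A countable increasing union of Polish topologies generates a Polish topology.
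- Orbits of continuous Polish group actions are Borel.
- If $S$ is $\mathbf\Sigma^0_\alpha$, so is the invariant set $S^\Delta=\{y:gy\in S\text{ for nonmeager many }g\}$. For the logic action, $S^\Delta$ is defined by a $\Sigma_\alpha$ sentence (Vaught [14]).

By the last fact, $T$ is $\alpha$-definable in $K$ exactly when the copies of the $A_i$, $i\in T$, form a relatively $\mathbf\Sigma^0_\alpha$ subset of $\mathrm{LD}(K)$. This gives the Pullback Theorem, which is the implication $(1)\Rightarrow(2)$ of Theorem A.

An *ideal* will mean a proper $\sigma$-ideal of Borel sets. Given ideals $(J_i)_{i\in I}$, a Borel set is *$i$-positive* if it is not in $J_i$.

A *scale* on a nonempty countable set $I$ is a sequence of preorders $(\preceq_\alpha)_{1\le\alpha\le\theta}$, with $\theta<\omega_1$, such that:

- $i\preceq_{\alpha+1}j$ implies $i\equiv_\alpha j$;
- $\preceq_\theta$ is equality.

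The ideals *respect* the scale if, whenever $i\preceq_\alpha j$, every $i$-positive $\mathbf\Sigma^0_\alpha$ set is $j$-positive. A map from a space into $I$ is *adapted* if the preimage of each $\alpha$-cone is $\mathbf\Sigma^0_\alpha$, for every $1\le\alpha\le\theta$.

The preorders of a family of orbits form a scale for large enough $\theta$, because $\mathbf\Pi^0_\alpha\subseteq\mathbf\Sigma^0_{\alpha+1}$ and orbits are Borel. The *orbit ideals*
$$J_i=\{S:S^\Delta\cap O_i=\varnothing\}$$
respect this scale.

We also need a standard lemma, going back to Saint Raymond [13].

**Lemma 1.** *Let $\pi:Z\to Y$ be a continuous open surjection of Polish spaces. For Borel $A\subseteq Z$, let $A^*$ be the set of $y$ such that $A$ is nonmeager in $\pi^{-1}(y)$. If $A$ is $\mathbf\Sigma^0_\alpha$, so is $A^*$.*

*Proof.* For open $A$ we have $A^*=\pi(A)$. The operation commutes with countable unions. By the Baire property in each fibre,
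$$(Z\setminus B)^*=\bigcup_V\big(\pi(V)\setminus(B\cap V)^*\big),$$
where $V$ ranges over a countable basis. Now use induction on $\alpha$. ∎

Hence ideals $J_i$ on $Y$ *lift* to the ideals $\{A:A^*\in J_i\}$ on $Z$. The lifts respect any scale that the $J_i$ respect.

## 3. A fixed point lemma

**Lemma 2.** *Let $(J_i)_{i\in I}$ be ideals on a Polish space $Z$ that respect a scale. Suppose there is a point $z_*$ all of whose open neighbourhoods are $i$-positive for every $i$. Then for every adapted $d:Z\to I$ there is an $i$ such that $d^{-1}(i)$ is $i$-positive.*

*Proof.* Put $D_i^\alpha=\{z:i\preceq_\alpha d(z)\}$.

**Topologies.** Choose a countable family $\mathcal A$ of Borel sets that contains every $D_i^\alpha$ and is closed under complements. Arrange also that, for $2\le\alpha\le\theta$, each member of $\mathcal A\cap\mathbf\Sigma^0_\alpha$ is a union of members of $\bigcup_{\beta<\alpha}(\mathcal A\cap\mathbf\Pi^0_\beta)$.

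We define increasing topologies $\tau_\alpha$ for $1\le\alpha\le\theta$. Let $\tau_1$ be the given topology. Given $\tau_\alpha$, let $S_i^\alpha$ be the complement of the union of all $\tau_\alpha$-open members of $J_i$. Generate $\tau_{\alpha+1}$ from $\tau_\alpha$, the members of $\mathcal A\cap\mathbf\Pi^0_\alpha$, and the sets $S_i^\alpha$. At limits, take the topology generated by the earlier ones.

By induction, $\tau_\alpha$ is Polish and
$$\mathcal A\cap\mathbf\Sigma^0_\alpha\ \subseteq\ \tau_\alpha\ \subseteq\ \mathbf\Sigma^0_\alpha .$$
Indeed, the first inclusion shows that each successor step adds only countably many $\tau_\alpha$-closed sets. It also follows that every $\tau_{\alpha+1}$-open set is $F_\sigma$ in $\tau_\alpha$.

By second countability, $Z\setminus S_i^\alpha\in J_i$. So a $\tau_\alpha$-open set is $i$-positive exactly when it meets $S_i^\alpha$. Since the ideals respect the scale, $i\equiv_\alpha j$ implies $S_i^\alpha=S_j^\alpha$.

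**Conditions.** An *$\alpha$-condition* is a nonempty set $R=U\cap S_i^\alpha$, with $U\in\tau_\alpha$, such that $d(z)\equiv_\alpha i$ for all $z\in R$. Such a set has the following properties.

- (a) If $z\in R$ and $j\equiv_\alpha d(z)$, then $R$ is $j$-positive.
- (b) $R$ is locally closed in $\tau_\alpha$ and open in all later topologies.
- (c) Every nonempty relatively $\tau_\alpha$-open subset of $R$ is an $\alpha$-condition.

Since $\equiv_\theta$ is equality, by (a) it suffices to find a $\theta$-condition.

**Claim 1.** *If $W\subseteq D_i^\alpha$ is $\tau_\alpha$-open and $i$-positive, then $W$ contains an $\alpha$-condition.*

Suppose not. Work in $\tau_\alpha$, with a complete metric. Starting from $W_0=W$ and $i_0=i$, we construct decreasing open sets $W_n\subseteq D^\alpha_{i_n}$ with $W_n$ being $i_n$-positive.

The set $W_n\cap S^\alpha_{i_n}$ is nonempty and is not an $\alpha$-condition. So it contains a point $z_n$ such that $i_{n+1}:=d(z_n)$ is strictly above $i_n$ in $\preceq_\alpha$. Choose an open neighbourhood $W_{n+1}\subseteq D^\alpha_{i_{n+1}}$ of $z_n$, of diameter less than $2^{-n}$, whose closure lies in $W_n$. It meets $S^\alpha_{i_n}$, so it is $i_n$-positive, and therefore $i_{n+1}$-positive.

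The $z_n$ converge to a point $z\in\bigcap_nW_n$. Hence $i_n\preceq_\alpha d(z)$ for all $n$. The open neighbourhood $D^\alpha_{d(z)}$ of $z$ contains some $z_n$. Then
$$i_{n+2}\preceq_\alpha d(z)\preceq_\alpha i_{n+1},$$
which contradicts strictness. This proves Claim 1.

**Claim 2.** *If $\alpha<\beta\le\theta$, every $\alpha$-condition contains a $\beta$-condition.*

We use induction on $\beta$.

For the successor step it suffices to treat $\beta=\alpha+1$. Let $R$ be an $\alpha$-condition. The space $(R,\tau_\alpha)$ is Polish and is covered by the countably many $F_\sigma$ sets $D_j^{\alpha+1}$. By the Baire category theorem, some nonempty relatively open $R'\subseteq R$ lies inside a single $D_j^{\alpha+1}$. For $z\in R'$ we have $j\preceq_{\alpha+1}d(z)$, so $j\equiv_\alpha d(z)$. By (a)–(c), $R'$ is $j$-positive and $\tau_{\alpha+1}$-open. Apply Claim 1 to $R'$ at level $\alpha+1$.

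Now let $\beta$ be a limit, and let $R_0$ be an $\alpha$-condition. Choose a cofinal sequence $\alpha=\alpha_0<\alpha_1<\cdots$ in $\beta$, and complete metrics $\delta_n$ for $\tau_{\alpha_n}$. We choose $\alpha_n$-conditions $R_n$ such that:

- the $\tau_{\alpha_n}$-closure of $R_{n+1}$ lies in $R_n$;
- $R_{n+1}$ has $\delta_m$-diameter less than $2^{-n}$ for all $m\le n$.

To obtain $R_{n+1}$, first use (b) and (c) to shrink $R_n$ to an $\alpha_n$-condition whose closure lies in $R_n$. Inside it, take an $\alpha_{n+1}$-condition by the induction hypothesis. Then use (c) to make the diameters small.

Pick $z_n\in R_n$. This sequence converges in every $\tau_{\alpha_m}$. All these topologies refine $\tau_1$, so the limits are a single point $z$, and $z\in\bigcap_nR_n$.

The $\tau_\beta$-open set $D^\beta_{d(z)}$ contains a $\tau_{\alpha_m}$-neighbourhood of $z$ for some $m$. It therefore contains $R_n$ for large $n$. By (a) and (b), this $R_n$ is $d(z)$-positive and $\tau_\beta$-open. Claim 1 at level $\beta$ finishes the proof of Claim 2.

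Finally, $D^1_{d(z_*)}$ is an open neighbourhood of $z_*$, so it is $d(z_*)$-positive. Claim 1 gives a 1-condition, and Claim 2 then gives a $\theta$-condition. ∎

## 4. Constructing reductions

**Theorem 3.** *Let $(J_i)_{i\in I}$ be ideals on a Polish space $Y$ that respect a scale. Let $Q_i\subseteq Y$ be Borel, with $Y\setminus Q_i\in J_i$. Then for every $X\subseteq\mathcal N$ and every adapted $c:X\to I$ there is a continuous $f:X\to Y$ with $f(x)\in Q_{c(x)}$ for all $x$.*

*Proof.* First we make $X$ Borel. Choose $\mathbf\Sigma^0_\alpha$ sets $C_i^\alpha\subseteq\mathcal N$ whose traces on $X$ are $\{x:i\preceq_\alpha c(x)\}$. Let $X'$ be the set of $x\in\mathcal N$ for which some $j$ satisfies
$$x\in C_i^\alpha\iff i\preceq_\alpha j\qquad\text{for all }i\in I,\ 1\le\alpha\le\theta.$$
This $j$ is unique, since $\preceq_\theta$ is equality. The set $X'$ is Borel, and $x\mapsto j$ is an adapted extension of $c$. Replace $X$ by $X'$.

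Let $P=(\omega\cup\{\mathsf{pass}\})^\omega$. Let $P_\infty$ be the $G_\delta$ set of sequences with infinitely many numerical entries. Erasing passes is a continuous open surjection $P_\infty\to\mathcal N$. Compose it with a continuous open surjection $\mathcal N\to Y$ to get $\pi:P_\infty\to Y$.

Consider the game in which the players alternate, I producing $x\in\mathcal N$ and II producing $p\in P$. Player II wins if
$$x\notin X,\qquad\text{or}\qquad p\in P_\infty\ \text{ and }\ \pi(p)\in Q_{c(x)}.$$
The game is Borel, hence determined. A winning strategy for II gives the required $f$.

Suppose instead that I has a winning strategy. It gives a continuous map $g:P\to X$, defined on all of $P$. The map $d=c\circ g$ is adapted, and
$$\pi(p)\notin Q_{d(p)}\qquad\text{for every }p\in P_\infty.\tag{$*$}$$

Declare a Borel set $A\subseteq P$ to be $i$-positive if $(A\cap P_\infty)^*\notin J_i$. By Lemma 1, the resulting ideals respect the scale. Let $z_*$ be the sequence consisting only of passes. If $W$ is an open neighbourhood of $z_*$, then $\pi(W\cap P_\infty)=Y$, so $W$ is $i$-positive for every $i$.

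By Lemma 2, some $d^{-1}(i)$ is $i$-positive. Hence $(d^{-1}(i)\cap P_\infty)^*$ meets $Q_i$. So there is $p\in P_\infty$ with $d(p)=i$ and $\pi(p)\in Q_i$, contradicting $(*)$. ∎

For orbits, the requirement on cones at level 1 can be weakened.

**Proposition 4.** *Let $(O_i)_{i\in I}$ be a family of orbits in $Y$, let $X\subseteq\mathcal N$, and let $c:X\to I$. Suppose that:*

- *the preimage of every 1-definable set is open in $X$;*
- *for $\alpha\ge2$, the preimage of every $\alpha$-cone is $\mathbf\Sigma^0_\alpha$ in $X$.*

*Then there is a continuous $f:X\to Y$ with $f(x)\in O_{c(x)}$ for all $x$.*

*Proof.* Fix a continuous open surjection $\pi:\mathcal N\to Y$. For a finite string $\sigma$, put
$$T_\sigma=\{i:O_i\cap\pi([\sigma])\ne\varnothing\}.$$
This set is 1-definable, so it is a union of $\equiv_1$-classes.

For an $\equiv_1$-class $C$, put $X_C=c^{-1}(C)$. The restriction $c:X_C\to C$ is adapted, since the only 1-cone in $C$ is $C$ itself. Suppose $C\subseteq T_\sigma$. Lift the orbit ideals along $\pi$ and restrict them to $[\sigma]$. For $i\in C$ they remain proper, because the open set $\pi([\sigma])$ meets $O_i$. They still respect the scale. Theorem 3 gives a continuous map
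$$f_{\sigma,C}:X_C\to[\sigma]\qquad\text{with}\qquad\pi(f_{\sigma,C}(x))\in O_{c(x)}.$$

Each $C$ is a countable union of 2-cones, so $X_C$ is $F_\sigma$ in $X$. Write $X=\bigcup_nF_n$, with $F_n$ closed in $X$ and $F_n\subseteq X_{C_n}$.

On input $x$, we build an output string in stages, starting from the empty string. The *guess* at stage $s$ is the least $n$ such that $[x{\restriction}s]$ meets $F_n$. The guesses are nondecreasing and stabilize at the least $n$ with $x\in F_n$. When a guess $n$ first appears, let $\sigma_n$ be the current output.

At a stage $s$ with guess $n$, extend the output by one digit, to a string $\sigma'$, if all of the following hold:
$$C_n\subseteq T_{\sigma_n},\qquad f_{\sigma_n,C_n}\big(X_{C_n}\cap[x{\restriction}s]\big)\subseteq[\sigma'],\qquad X\cap[x{\restriction}s]\subseteq c^{-1}(T_{\sigma'}).$$
There is at most one such $\sigma'$. If there is none, wait.

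The current output $\sigma$ always satisfies $c(x)\in T_\sigma$. For the final guess $n$ we thus have $c(x)\in C_n\cap T_{\sigma_n}$, so $C_n\subseteq T_{\sigma_n}$. Put $y=f_{\sigma_n,C_n}(x)$. From this point on, only initial segments of $y$ are output.

Every initial segment $\sigma'$ of $y$ satisfies $c(x)\in T_{\sigma'}$. Since $f_{\sigma_n,C_n}$ is continuous and $c^{-1}(T_{\sigma'})$ is open, each further digit of $y$ is eventually output. Each stage reads only finitely much of $x$, so $x\mapsto\pi(y)$ is the required continuous map. ∎

**Proof of Theorem A.** We have seen that (1) implies (2). Assume (2), and let $c:\mathrm{LD}(K)\to I$ give the index of the isomorphism type. We check the hypotheses of Proposition 4. The first is immediate from (2). So is the second if $O$ is principal.

Suppose instead that $K$ is principal. By (2), $i\preceq^K_\alpha j$ implies $i\preceq^O_\alpha j$. Thus each $\alpha$-cone of $O$ is a countable union of $\alpha$-cones of $K$. For $\alpha\ge2$ it is therefore $\alpha$-definable in $K$. ∎

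**Proof of Corollary B.** In part 1, Theorem A reduces each family continuously to the other, and reductions compose.

For part 2, the $\alpha$-definable sets of a finite family are exactly its $\preceq_\alpha$-upward closed sets. So condition (2) of Theorem A says that $\preceq^K_\alpha$ is contained in $\preceq^O_\alpha$ for every $\alpha$. This is the stated inequality. ∎

## 5. Proof of Theorem C

**Necessity in parts 1 and 2.** Suppose $(f_n)_n$ reduces $K$ to $E^\omega$. By pullback, if $i\preceq_\alpha j$ in $K$, then $f_n(A_i)\preceq_\alpha f_n(A_j)$ for every $n$. So $i\equiv_\rho j$ forces the images to be $E$-equivalent in every coordinate, and hence $i=j$. In case 2, $i\preceq_\rho j$ already forces this. If $\rho=\omega_1$, the theories are distinct by Scott's theorem.

For sufficiency, it is enough to find, for each $i\ne j$, a continuous homomorphism from isomorphism on $\mathrm{LD}(K)$ to $E$ that separates $A_i$ from $A_j$. These countably many maps together form a reduction to $E^\omega$.

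**Sufficiency in part 1.** We claim that for some $\alpha$ there are an $\alpha$-definable set $T$ separating $i$ and $j$, and distinct $E$-classes $O\preceq_\alpha O'$. If there are distinct $\preceq_\rho$-comparable classes, take $\alpha=\rho$. If $\rho$ is a limit, then $A_i$ and $A_j$ already differ at some level $\alpha<\rho$, and distinct $\equiv_\alpha$-equivalent classes exist by the minimality of $\rho$.

Assign $O'$ to the structures indexed by $T$, and $O$ to the others. In the family $\{O,O'\}$, no nontrivial set is definable below level $\alpha$, and only $\{O'\}$ can be at level $\alpha$. Above level $\alpha$, both $T$ and its complement are definable in $K$. So Proposition 4 realizes this assignment continuously.

**Sufficiency in part 2.** Here $\rho$ is 1 or a successor, so there are distinct classes $O,O'$ that are $\equiv_\alpha$-equivalent for all $1\le\alpha<\rho$. Use the same assignment, where now $T$ and its complement are both $\rho$-definable, and apply Proposition 4.

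**Part 3.** We may assume that $\rho=\beta+1$, allowing $\beta=0$. Take non-isomorphic $S,S'\in\mathcal C^+$, with $S\equiv_\beta S'$ if $\beta\ge1$. Their disjoint union $S\oplus S'$ lies in $\mathcal C^+$.

Suppose $S\models\psi(\bar a)$, where $\psi$ is $\Pi_\beta$. We show that $S\oplus S'\models\psi(\bar a)$. This is clear for $\beta=0$. Otherwise, note that $(S,\bar a)\cong(S\oplus S,\bar a)$, because each component type occurs infinitely often. The set
$$\{M:S\oplus M\models\psi(\bar a)\}$$
is invariant and $\mathbf\Pi^0_\beta$. It contains $S$, so it contains $S'$.

Thus $S\preceq_\rho S\oplus S'$, and symmetrically $S'\preceq_\rho S\oplus S'$. At least one of $S,S'$ is not isomorphic to $S\oplus S'$, so case 1 holds.

**Part 4.** For $x,y\in2^\omega$, put
$$\delta(x,y)=\limsup_n\frac{|\{k<n:x(k)\ne y(k)\}|}{n}.$$
This is a pseudometric, and $x\mathrel{Z_0}y$ means $\delta(x,y)=0$. Every open $\delta$-ball is $F_\sigma$: we have $\delta(x,y)<r$ exactly when the displayed ratios are eventually at most $q$, for some rational $q<r$.

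Suppose $f$ reduces $K$ continuously to $Z_0$. Then $\delta_{ij}=\delta(f(A_i),f(A_j))$ is a metric on $I$. By pullback, its open balls are 2-definable. Since $I$ is countable, all its open sets are 2-definable.

Given $i\ne j$, choose $r\in(0,\delta_{ij})$ different from every $\delta_{ik}$. The ball of radius $r$ about $i$ is clopen and omits $j$. Hence $K$ is $\Delta_2$-separated.

The $E_0$-classes are dense and $F_\sigma$, so $E_0$ falls under part 2 with $\rho=2$. Therefore $K$ is $E_3$-learnable. The reverse implication follows from the classical continuous reduction of $E_3$ to $Z_0$; see [3, 4]. ∎

**Remark.** Suppose $\mathcal C\times\omega$, the class of members of $\mathcal C$ labelled by a natural number, reduces continuously to $\mathcal C$. Then $(\mathcal C^+)^\omega$ reduces continuously to $\mathcal C^+$: label the components of the $n$th structure by $n$, apply the reduction, and take the union. This hypothesis is preserved by jumps, countable sums and countable products. So parts 1 and 3 extend the form of the characterization in [5] to all transfinite successor levels of the Friedman–Stanley tower.

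## 6. Proof of Theorem D

We use structures with an equivalence relation and a unary predicate $Q$. Call a class *live* if it has no $Q$-elements. Call it *dead* if it has infinitely many elements in $Q$ and infinitely many outside $Q$.

Let $I=\{1,2,\dots\}\cup\{\omega\}$. For $S\subseteq I$, let $M(S)$ consist of infinitely many dead classes and one live class of each size in $S$. Define $K=(A_n)_{n\in I}$ and $K'=(B_n)_{n\in I}$ by
$$A_n=M(\{2,4,\dots,2n\}\cup\{2n+1\})\quad(n<\omega),$$
$$A_\omega=M(\{2,4,6,\dots\}),\qquad B_n=M(\{n\})\quad(n\le\omega).$$

**The definable sets agree.** Every finite piece of any of these structures embeds in the dead classes. So only $\varnothing$ and $I$ are 1-definable.

For finite $m$, the sentences "there is a live class of size exactly $m$" and "there is a live class of size at least $m$" are $\Sigma_2$. Hence in both families the sets $\{n\}$ and $[n,\omega]$ are 2-definable for every finite $n$. In particular, deleting the structure with index $\omega$ leaves a learnable family.

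Given a finite tuple in $B_\omega$, for all large $n$ there is an embedding $B_n\to B_\omega$ whose range contains the tuple. The same holds for $A_n\to A_\omega$: send the live class of odd size into a dead class disjoint from the tuple. Since $\Pi_1$ formulas pass to substructures, every 2-definable set containing $\omega$ is cofinite.

So in both families the 2-definable sets are exactly those that omit $\omega$ or are cofinite. At higher levels, all sets are definable.

**There is no reduction.** Suppose $f$ is a continuous reduction, inducing an injection $g:I\to I$. Since $\{\omega\}$ is not 2-definable, pullback gives $g(\omega)=\omega$. So $g(n)$ is finite for finite $n$. We build a copy $x$ of $A_\omega$ such that $f(x)$ has no live class.

At stage $n\ge1$ we have a finite initial part of $x$, with $Q$-free *protected* classes of sizes $2,4,\dots,2n$. Protected classes never receive new elements. Any such finite structure extends both to a copy of $A_\omega$ and to a copy of $A_n$: make all unprotected classes dead, and add the missing classes.

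We extend the current part so as to force the output element $n-1$ to be equivalent to a $Q$-element. First extend to a copy $y$ of $A_\omega$.

- If $n-1$ lies in a dead class of $f(y)$, a finite part of $y$ forces what we want, by continuity.
- Otherwise, $n-1$ lies in the infinite live class of $f(y)$. Take a finite part of $y$ forcing this class to have more than $g(n)$ elements. Extend that part to a copy $y'$ of $A_n$. In $f(y')\cong B_{g(n)}$ the class of $n-1$ must be dead, and a finite part of $y'$ forces what we want.

Finish the stage by adding a protected class of size $2n+2$ and a new unprotected class. Also add one $Q$-element and one non-$Q$-element to each unprotected class.

In the limit $x\cong A_\omega$, but every class of $f(x)$ meets $Q$. This contradicts $f(x)\cong B_\omega$. ∎

## 7. Proof of Theorem E

Let $U$ be a Borel equivalence relation on a nonempty Polish space $Y$. Put
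$$V=\Big(\bigoplus_\omega\mathbb Z/2\Big)^{\omega},\qquad G=V\times\mathbb Z/4,\qquad e=(0,2)\in G,$$
where the direct sum is discrete. Then $V$ is homeomorphic to $\mathcal N$.

We first code continuous maps $G\to Y$. Fix a dense sequence $(g_n)$ in $G$, and let $n_k(v)$ be the least $n$ such that $g_n$ is within $2^{-k}$ of $v$. For $a\in Y^\omega$, set $F_a(v)=\lim_ka(n_k(v))$, with a fixed default value if the limit does not exist. The map $(a,v)\mapsto F_a(v)$ is Borel. If $\varphi:G\to Y$ is continuous and $a=(\varphi(g_n))_n$, then $F_a=\varphi$.

Write $\forall^*v$ for "for comeager many $v\in G$". For $i\in\{0,1\}$, let $P_i$ be the set of $(a,b)\in Y^\omega\times Y^\omega$ such that
$$\forall^*v\ \ \neg\big(F_a(v)\mathrel UF_a(v+e)\big)\qquad\text{and}\qquad\exists h\in V\ \forall^*v\ \ F_a(v)\mathrel UF_b(v+(h,i)).$$
Category quantifiers preserve Borelness [6, 16.1], so $P_0$ and $P_1$ are analytic.

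They are disjoint. Suppose $h_0,h_1$ witness that $(a,b)$ lies in both, and put $t=(h_1-h_0,1)$. For comeager many $v$,
$$F_a(v)\ \mathrel U\ F_b(v+(h_1,1))\ \mathrel U\ F_a(v+t).$$
Applying this twice gives $F_a(v)\mathrel UF_a(v+2t)$ for comeager many $v$. But $2t=e$, a contradiction.

By Lusin's separation theorem, some Borel set $B$ contains $P_1$ and misses $P_0$. Say $B$ is $\mathbf\Sigma^0_\xi$. Choose a Borel set $C_1\subseteq\mathcal N$ that is not $\mathbf\Sigma^0_\xi$, and let $C_0$ be its complement. By [6, 13.7], there are closed sets $H_i\subseteq\mathcal N\times V$ that project bijectively onto $C_i$.

On $\mathcal N\times G\times2$, which is homeomorphic to $\mathcal N$, let $E$ have the classes
$$\{(u,v,0),\ (u,v+(h,i),1)\},\qquad v\in G,\quad i\in\{0,1\},\quad (u,h)\in H_i .$$
Each $u$ determines exactly one pair $(h,i)$, so these sets partition the space into pairs. The relation $E$ is closed, because $(h,i)$ is the difference of the two $G$-coordinates and each $H_i$ is closed.

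Suppose $f$ reduces $E$ continuously to $U$. The continuous map
$$u\longmapsto\Big(\big(f(u,g_n,0)\big)_n,\ \big(f(u,g_n,1)\big)_n\Big)$$
sends $C_i$ into $P_i$. Hence $C_1$ is the preimage of $B$ and is $\mathbf\Sigma^0_\xi$, a contradiction. ∎

Consequently, among the classes $\mathbf\Sigma^0_\alpha$ and $\mathbf\Pi^0_\alpha$, only $\mathbf\Sigma^0_1$ contains an equivalence relation on $\mathcal N$ that is universal for the class under continuous reducibility. For $\mathbf\Sigma^0_1$, equality of the first coordinate is universal.

For effective constructions of the Ash–Knight type, see [11]. We leave open how much oracle the reductions in Theorem A require.
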